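\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath,dsfont}
\usepackage[colorlinks]{hyperref}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ord}{{\rm ord}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ht}{{\rm ht}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\newtheorem{X}{X}[section]
\newtheorem{cor}[X]{Corollary}
\newtheorem{lem}[X]{Lemma}
\newtheorem{prop}[X]{Proposition}
\newtheorem{thm}[X]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[X]{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\newtheorem*{exe}{Example}

\begin{document}

\title{Chebyshev's bias in number fields\\ between conjugacy classes of different orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayani showed that, for two elements of the same order in a finite group $G$, there are Galois extensions of number fields with group $G$ in which the corresponding prime ideal race is either tied or has a permanent winner. We determine unconditionally the exact range of this dichotomy, taken in its asymptotic form. It can be realized if and only if the two orders have the same prime divisors and neither element generates, up to conjugacy, a proper subgroup of the group generated by the other. We deduce a classification of the pairs of classes for which the lead can tend to infinity; only the completeness of this list uses standard hypotheses on zeros. In particular, extreme biases occur in cyclic extensions. The main tool is a construction of finite groups in which prescribed cosets of a normal subgroup have the same number of elements of each order.
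\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background on extreme Chebyshev biases}

Chebyshev remarked in 1853 that primes congruent to $3$ modulo $4$ tend to outnumber those congruent to $1$. Rubinstein and Sarnak \cite{RS} measured this tendency for any modulus, assuming the Riemann hypothesis and the linear independence of the ordinates of the zeros of Dirichlet $L$-functions. Under these assumptions the favoured class still loses on a set of positive logarithmic density. Ng \cite{Ng} carried their analysis over to number fields.

Let $L/K$ be a Galois extension of number fields with group $G$. For a class function $t$ on $G$, put
\[
\pi(x;L/K;t)=\sum_{N\mathfrak p\le x}t(\varphi_{\mathfrak p}),
\]
where $\varphi_{\mathfrak p}$ is the Frobenius class of the prime ideal $\mathfrak p$ of $K$. At a ramified prime, $t(\varphi_{\mathfrak p}^m)$ is understood as an average over the relevant coset of the inertia group. For $a,b\in G$ with conjugacy classes $C_a\neq C_b$, the race between $C_a$ and $C_b$ is described by
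\[
\Delta(x)=\pi(x;L/K;t_{a,b}),\qquad t_{a,b}=\frac{|G|}{|C_a|}\mathds 1_{C_a}-\frac{|G|}{|C_b|}\mathds 1_{C_b}.
\]
One speaks of an \emph{extreme Chebyshev bias} if $\Delta$ is eventually positive or eventually negative. We write $r_\ell(g)$ for the number of $\ell$-th roots of $g$ in $G$ and, as in \cite{Hay2},
\[
\gamma=\gamma(a,b)=\inf\{\ell\text{ square-free}\colon r_\ell(a)\ne r_\ell(b)\}\in\{2,3,\dots\}\cup\{\infty\}.
\]

The first unconditional extreme biases are due to Fiorilli and Jouve \cite{FJ}. In their examples $L/\Q$ is Galois, $a$ and $b$ are conjugate in $\Gal(L/\Q)$, and $\gamma=2$. Hayani \cite[Theorems 1.2 and 2.7]{Hay} then obtained a result valid for every $G$. Embed $G$ in $\mathfrak S(G)$ by left translation (the \emph{Cayley embedding}), let $L/k$ be Galois with group $\mathfrak S(G)$, and let $K=L^G$. If $\Ord(a)=\Ord(b)$, then the race is tied when $\gamma=\infty$ (see Remark~\ref{rk:ram} about ramified primes), and it has an extreme bias when $\gamma<\infty$. For abelian $G$, this produces an extreme bias exactly when some Sylow subgroup is not homocyclic \cite[Theorem 1.5]{Hay}. It produces none for cyclic groups.

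More recently, Hayani \cite{Hay2} attached to an arbitrary race a second parameter $\iota\le\gamma$, recalled in \S\ref{sec:ind}. Assuming the Riemann hypothesis, Artin's conjecture and linear independence, he showed that the lead changes infinitely often if and only if $\iota<\infty$ and $2\iota\le\gamma$. The parameter $\iota$ depends on the extension, and the criterion does not say which values it can take for given $(G,a,b)$. In the extreme biases known to us, $a$ and $b$ are conjugate in a larger group and therefore have the same order. This leaves two questions, the second being a form of the classification problem raised in \cite[\S1.1]{Hay}.
\begin{enumerate}
\item[\bf a)] For which $(G,a,b)$ does Hayani's dichotomy hold in some extension with group $G$?
\item[\bf b)] For which $(G,a,b)$ does some extension with group $G$ have an extreme bias?
\end{enumerate}

\subsection{Statement of the main results}

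Throughout, $G$ is a finite group and $a,b\in G$ are not conjugate. A \emph{cover} of $G$ is a surjective homomorphism $\eta\colon H\to G$ with $H$ finite. The elements of $\eta^{-1}(g)$ are the \emph{lifts} of $g$.

\subsubsection{The exact range of the dichotomy}

\begin{defi}\label{def:comp}
The elements $a,b\in G$ are \emph{compatible} if
\begin{enumerate}
\item[(C1)] $\Ord(a)$ and $\Ord(b)$ have the same prime divisors, and
\item[(C2)] neither of $\langle a\rangle$, $\langle b\rangle$ is conjugate to a proper subgroup of the other.
\end{enumerate}
\end{defi}

Elements of the same order are compatible. Our main result extends Hayani's theorem to all compatible pairs.

\begin{thm}\label{thm:main}
Let $a,b\in G$ be compatible. There is a cover $\eta\colon H\to G$, with $H=G$ if $\Ord(a)=\Ord(b)$, that has the following property. Let $\tilde L/k$ be any Galois extension of number fields with group $\mathfrak S(H)$. Put $K=\tilde L^H$ and $L=\tilde L^{\ker\eta}$, so that $\Gal(L/K)=G$.
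\begin{enumerate}
\item If $\gamma=\infty$, then $\Delta$ is eventually constant. If moreover no prime ideal of $K$ ramifies in $L$, then $\Delta(x)=0$ for all $x\ge2$.
\item If $\gamma<\infty$, then $L/K$ has an extreme Chebyshev bias, and
\[
\Delta(x)\sim\mu(\gamma)\bigl(r_\gamma(a)-r_\gamma(b)\bigr)\frac{x^{1/\gamma}}{\log x}\qquad(x\to\infty).
\]
\end{enumerate}
For every $k$ there are infinitely many $\tilde L$ for which no prime ideal of $K$ ramifies in $L$.
\end{thm}

No other construction can do better. We say that $L$ satisfies (GRH+LI) if the non-trivial zeros of the Dedekind zeta function of its Galois closure over $\Q$ have real part $\frac12$, and their distinct positive ordinates are linearly independent over $\Q$. This hypothesis is used only where it is mentioned.

\begin{thm}\label{thm:conv}
Suppose that $a,b\in G$ are not compatible, and let $L/K$ be any Galois extension of number fields with group $G$. Then $\Delta(x)\log x/\sqrt x$ has no finite limit. In particular, neither of the two behaviours in Theorem~\ref{thm:main} occurs. If $L$ satisfies {\rm(GRH+LI)}, then $\Delta$ changes sign infinitely often.
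\end{thm}

These two theorems answer question {\bf a)} unconditionally. The extension has to depend on the pair: in $\Z/2\Z\times\Z/4\Z$, the element $(1,0)$ is compatible with $(0,1)$ and with $(0,2)$, which are not compatible with each other.

\subsubsection{Classification of extreme biases}

A bounded lead is sensitive to the convention at ramified primes, so in question {\bf b)} we consider leads that tend to infinity. Let
\[
\Var(x)=\sum_{n\le x}\Bigl|\sum_{N\mathfrak p=n}t_{a,b}(\varphi_{\mathfrak p})\Bigr|
\]
be the total variation of $\Delta$ up to $x$.

\begin{thm}\label{thm:class}
Consider the following statements about $(G,a,b)$.
\begin{enumerate}
\item[(i)] The elements $a,b$ are compatible and $\gamma(a,b)<\infty$.
\item[(ii)] For some $L/K$ with group $G$, one has $|\Delta(x)|\to\infty$, and $|\Delta(x)|\gg\Var(x)$ for large $x$.
\item[(iii)] For some $L/K$ with group $G$, one has $|\Delta(x)|\to\infty$.
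\end{enumerate}
Then {\rm(i)} and {\rm(ii)} are equivalent, and they imply {\rm(iii)}. If {\rm(iii)} holds for a field $L$ satisfying {\rm(GRH+LI)}, then {\rm(i)} holds.
\end{thm}

We cannot remove the hypothesis from the last implication. Already for cyclotomic extensions of $\Q$, this runs into the problem of Knapowski and Tur\'an on the sign changes of $\pi(x;q,a)-\pi(x;q,b)$. For nilpotent groups the criterion gives a short list of exceptions.

\begin{cor}\label{cor:nil}
A finite nilpotent group $G$ contains a pair satisfying {\rm(i)}, and hence is the group of an extension with an extreme Chebyshev bias, unless
\begin{enumerate}
\item the exponent of $G$ is square-free, or
\item $G\simeq P\times\Z/m\Z$, where $P$ is a cyclic $p$-group or the quaternion group $Q_8$, and $m$ is square-free and prime to $|P|$.
\end{enumerate}
In these two cases no pair satisfies {\rm(i)}.
\end{cor}

\begin{exe}
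In $\Z/36\Z$ the classes of $3$ and $2$ have orders $12$ and $18$, and they are compatible. Hence there are infinitely many cyclic extensions $L/K$ of degree $36$, unramified at all prime ideals, for which
\[
\pi(x;L/K;\mathds 1_{\{3\}})-\pi(x;L/K;\mathds 1_{\{2\}})\sim\frac{\sqrt x}{18\log x}.
\]
\end{exe}

\subsubsection{Orders of lifts}

A \emph{height} on a conjugation-stable family of subgroups is a real-valued function that is invariant under conjugation and strictly increasing for inclusion. Given a set $\Sigma$ of primes, we write $o(g)$ for the largest divisor of $\Ord(g)$ with no prime factor in $\Sigma$. Theorem~\ref{thm:main} rests on the following statement.

\begin{thm}\label{thm:cover}
Let $\Sigma$ be a set of primes dividing $|G|$, and let $\Ht$ be a height on the cyclic subgroups of $G$. There is a cover of $G$ such that, for all $g\in G$ of order divisible by every prime of $\Sigma$, the number of lifts of $g$ of any given order depends only on $\Ht\langle g\rangle$ and $o(g)$.
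\end{thm}

Sometimes a small cover suffices: in $\Z/8\Z\times\Z/4\Z\to(\Z/4\Z)^2$, all lifts of $(2,0)$ and $(0,1)$ have order $4$. In general the order cannot be made constant. If $h$ lifts $1\in\Z/36\Z$, then the lifts $h^3$ and $h^2$ of $3$ and $2$ have different orders. One must therefore match two non-trivial distributions exactly. Our covers are very large, and we make no attempt to bound $[K:\Q]$.

In \S\ref{sec:dich} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:cover}, which is proved in \S\ref{sec:group}. The remaining statements are proved in \S\ref{sec:conv}.

\section{Cayley embedding of a cover: ties and extreme biases}\label{sec:dich}

\subsection{Induced class functions and prime ideal counting}\label{sec:ind}

The method of this subsection comes from \cite{FJ,Hay,Hay2}. Let $k\subset K\subset L\subset\tilde L$ be number fields such that $\tilde L/k$ and $L/K$ are Galois. Put $G^+=\Gal(\tilde L/k)$ and $H=\Gal(\tilde L/K)$, and let $\eta\colon H\to G=\Gal(L/K)$ be the restriction map. With $t=t_{a,b}$ and $f_\ell(g)=g^\ell$, set
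\[
u_\ell=\Ind_H^{G^+}(t\circ f_\ell\circ\eta),\qquad \iota=\inf\{\ell\text{ square-free}\colon u_\ell\ne0\}.
\]
Frobenius reciprocity gives $\langle u_\ell,1\rangle=r_\ell(a)-r_\ell(b)$, so $\iota\le\gamma$.

Let $\Pi(x;L/K;t)=\sum_{N\mathfrak p^m\le x}t(\varphi_{\mathfrak p}^m)/m$. Fix a finite set $\mathcal R$ of primes of $k$ containing those below the primes that ramify in $L/K$. A star will indicate that the primes above $\mathcal R$ are omitted. Then
\begin{equation}\label{eq:mob}
\pi^*(x;L/K;t)=\sum_{\ell\ge1}\frac{\mu(\ell)}{\ell}\Pi^*(x^{1/\ell};L/K;t\circ f_\ell)=\sum_{\ell\ge1}\frac{\mu(\ell)}{\ell}\Pi^*(x^{1/\ell};\tilde L/k;u_\ell).
\end{equation}
The first equality is M\"obius inversion. The second is the invariance of Artin $L$-functions under inflation and induction, which holds separately above each prime of $k$. Only $O(\log x)$ terms are non-zero.

\begin{prop}\label{prop:gen}
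With this notation, the following hold.
\begin{enumerate}
\item If $\iota=\infty$, then $\Delta$ is eventually constant, and it vanishes identically if no prime ideal ramifies in $L/K$.
\item If $\iota<\infty$, then $\Delta(x)=\bigl(\mu(\iota)(r_\iota(a)-r_\iota(b))+o(1)\bigr)x^{1/\iota}/\log x$.
\item If $\iota<\infty$ and $k=\Q$, then $\Var(x)\asymp x^{1/\iota}/\log x$ for large $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{eq:mob}, with $\mathcal R=\emptyset$ in the unramified case. For (2), apply Chebotarev's theorem to the term $\ell=\iota$. The later terms contribute $O(x^{1/(\iota+1)}\log x)$.

For (3), let $p\notin\mathcal R$ be unramified in $\tilde L$. By \eqref{eq:mob}, the jump of $\Delta$ at $p^m$ is $\frac1m\sum_{\ell\mid m}\mu(\ell)u_\ell(\varphi_p^{m/\ell})$. This is bounded, it vanishes for $m<\iota$, and it equals $\mu(\iota)u_\iota(\varphi_p)/\iota$ for $m=\iota$. Chebotarev's theorem applied to $|u_\iota|$ concludes the proof.
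\end{proof}

\begin{rk}\label{rk:ram}
The exact equality in (1) is stated without a condition on ramification in \cite[Theorem 2.7]{Hay}, but some condition is needed. Take $H=G=D_8\times\Z/2\Z$ inside $G^+=\mathfrak S(G)$, and $k=\Q$. Let $a$ generate the second factor and let $b$ be a reflection. Neither is a square, so $\iota=\gamma=\infty$. By weak approximation we can choose $L$ and an odd prime $q$ whose decomposition group is a Klein group acting freely on the $16$ points, with inertia group of order $2$. Since $u_1=0$, the jump of $\Delta$ at $q^2$ is $-\frac12\sum_{N\mathfrak p=q}t(\varphi_{\mathfrak p}^2)$. Only ramified $\mathfrak p$ contribute, and the sum is a positive multiple of $\sum t(\tau)$, taken over the pairs $(\sigma,\tau)$ of distinct commuting involutions of $G$. As $a$ commutes with $10$ other involutions and $b$ with $6$, the jump is not zero.
\end{rk}

For a cover of $G$, let $P_n(g)$ be the proportion of lifts $h$ of $g$ that satisfy $h^n=1$. It is a \emph{$\Q$-class function}: it depends only on the conjugacy class of $\langle g\rangle$. Indeed, every generator of $\langle g\rangle$ is $g^i$ for some $i$ prime to $|H|$, and $h\mapsto h^i$ is a bijection of $H$ that preserves orders.

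\begin{lem}\label{lem:orders}
If $u_\ell=0$, then
\begin{equation}\label{eq:bal}
\sum_{g^\ell=a}P_n(g)=\sum_{g^\ell=b}P_n(g)\qquad\text{for all }n\ge1.
\end{equation}
The converse holds when $H\hookrightarrow G^+$ is the Cayley embedding.
\end{lem}

\begin{proof}
By Frobenius reciprocity, the difference of the two sides of \eqref{eq:bal} is the scalar product of $u_\ell$ with the indicator function of $\{\sigma\in G^+\colon\sigma^n=1\}$. In the Cayley embedding, the cycle type of an element of $H$ is determined by its order. Thus $u_\ell$ is supported on at most one conjugacy class of each order $n$, and \eqref{eq:bal} shows by induction on $n$ that it vanishes on each of them.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We assume Theorem~\ref{thm:cover}. Let $\Sigma$ be the common set of prime divisors of $\Ord(a)$ and $\Ord(b)$. We first find a cover with the following property.
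\begin{quote}
$(\star)$ \emph{For all $n,e\ge1$, the function $P_n$ takes a single value $P_{n,e}$ on the generators of the cyclic subgroups that contain $\langle a\rangle$ or $\langle b\rangle$ with index $e$.}
\end{quote}
If $\Ord(a)=\Ord(b)$, then $H=G$ will do. Suppose that the orders differ. Choose a completely additive function $\omega$ on the positive integers that is positive at primes. If some cyclic subgroup contains conjugates of both $a$ and $b$, then by (C2) neither order divides the other. In that case we can, and do, arrange that $\omega(\Ord(a))=\omega(\Ord(b))$. For a cyclic subgroup $C$ put
\[
\Ht(C)=\begin{cases}
\omega(|C|)-\omega(\Ord(a))&\text{if $C$ contains a conjugate of }a,\\
\omega(|C|)-\omega(\Ord(b))&\text{if $C$ contains a conjugate of }b,\\
\omega(|C|)-\omega(|G|)-1&\text{otherwise.}
\end{cases}
\]
This is a well-defined height. If $\langle g\rangle$ contains $\langle a\rangle$ or $\langle b\rangle$ with index $e$, then $\Ht\langle g\rangle=\omega(e)$, and $o(g)$ is the part of $e$ prime to $\Sigma$. The cover given by Theorem~\ref{thm:cover} therefore satisfies $(\star)$.

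Next we show that $\iota=\gamma$ for the Cayley embedding of this cover, extending \cite[Lemma 2.6]{Hay}. Let $m=\Ord(a)$, and let $c_e(a)$ be the number of cyclic subgroups that contain $\langle a\rangle$ with index $e$. The $\ell$-th power of a generator of such a subgroup generates $\langle a\rangle$ if and only if $\gcd(\ell,em)=e$. This means that $e\mid\ell$ and that $\ell/e$ has no prime factor in $\Sigma$. When this holds, exactly $w_e=\varphi(em)/\varphi(m)$ generators have $\ell$-th power $a$. The number $w_e$ depends only on $e$ and $\Sigma$. The same count applies to $b$, so
\begin{equation}\label{eq:tri}
\sum_{g^\ell=a}P_n(g)-\sum_{g^\ell=b}P_n(g)=\sum_{\substack{e\mid\ell\\ \gcd(\ell/e,m)=1}}w_e\bigl(c_e(a)-c_e(b)\bigr)P_{n,e}.
\end{equation}
For $n=|H|$ we have $P_n=1$, and the left side is $r_\ell(a)-r_\ell(b)$. The term $e=\ell$ is always present on the right. By induction, $c_e(a)=c_e(b)$ for all square-free $e<\gamma$. Hence \eqref{eq:tri} vanishes for all $n$ and all square-free $\ell<\gamma$. Lemma~\ref{lem:orders} gives $\iota=\gamma$, and Proposition~\ref{prop:gen} gives (1) and (2).

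It remains to find unramified extensions. Since $a$ and $b$ are compatible and not conjugate, $|H|\ge3$. By a theorem of Kedlaya \cite[\S1]{Ked}, there are infinitely many number fields of degree $|H|$ whose Galois closure $L_0$ has group $\mathfrak S(H)$ and whose discriminant is square-free and prime to twice that of $k$. The field $L_0\cap k$ is unramified over $\Q$, so it equals $\Q$, and $\tilde L=L_0k$ has group $\mathfrak S(H)$ over $k$. As the discriminant is odd and square-free, every non-trivial inertia group is generated by a transposition. Non-trivial elements of $H$ have no fixed point, so $H$ contains no transposition. Thus no prime ideal of $K$ ramifies in $\tilde L$.\qed

\section{Covers with prescribed orders of lifts}\label{sec:group}

In this section we prove Theorem~\ref{thm:cover}. We first show that the $p$-part of the order of an element can in effect be replaced by an arbitrary height (Proposition~\ref{prop:virtual}). We then construct such a height on an auxiliary cover, with the required distribution on each fibre (Proposition~\ref{prop:law}).

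\subsection{Preliminary constructions}

Fix a prime $p$, and write $v(g)=v_p(\Ord(g))$. For a cover of $G$, let $Q_j(g)$ be the proportion of lifts $h$ of $g$ with $v(h)\le j$. This is a $\Q$-class function. All modules are finite. We use four rules.
\begin{enumerate}
\item[(O1)] In a fibre product over $G$, the functions $P_n$ multiply, and so do the $Q_j$.
\item[(O2)] The pull-back of a cover along a homomorphism $f\colon G'\to G$ satisfies $Q_j(g')=Q_j(f(g'))$ whenever $v(g')\le j$.
\item[(O3)] For a composite $H'\to H\to G$, the values $P_n(g)$ and $Q_j(g)$ are the averages, over the lifts of $g$ in $H$, of the corresponding functions for $H'\to H$.
\item[(O4)] Suppose the kernel $M$ is an abelian $p$-group, and put $\Tr_g=\sum_{x\in\langle g\rangle}x$. If $j\ge v(g)$, then $Q_j(g)$ is either $0$ or $|p^{j-v(g)}\Tr_gM|^{-1}$. It is non-zero for $M\rtimes G$.
\end{enumerate}
The last rule follows from $(yh)^{\Ord(g)}=(\Tr_gy)\,h^{\Ord(g)}$, valid for $y\in M$ and any lift $h$ of $g$.

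\begin{lem}\label{lem:raise}
Let $U\subset G$ be cyclic of order $p^\alpha>1$, and let $m\ge\alpha$. There is a cover $G(U,m)$ of $G$, whose kernel is an abelian $p$-group, such that the least value of $v$ on the lifts of $g$ is $v(g)+m-\alpha$ if $\langle g\rangle$ contains a conjugate of $U$, and is $v(g)$ otherwise. For $\alpha=1$ and $m=2$, the kernel is the permutation module $\F_p[G/U]$.
\end{lem}

\begin{proof}
Let $u$ generate $U$, and map $\tilde U=\Z/p^m\Z\times\langle u^p\rangle$ onto $U$ by $(x,y)\mapsto u^xy$. All lifts of a generator have order $p^m$. Any other element $y$ has the lift $(0,y)$, of the same order as $y$. Define $G(U,m)$ as the pull-back of $\tilde U\wr\mathfrak S(G/U)\to U\wr\mathfrak S(G/U)$ along the classical monomial embedding of $G$ into the second group.

In a wreath product, the order of an element is the least common multiple, over its cycles, of the length of the cycle times the order of its cycle product. For the cycle of $g$ through $sU$, the cycle product generates $U_s=s^{-1}\langle g\rangle s\cap U$ and the length is $\Ord(g)/|U_s|$. As $h$ runs over the lifts of $g$, its cycle products run independently over the lifts of those of $g$. A cycle with $U_s=U$ thus always contributes $p^{m-\alpha}\Ord(g)$, while any other cycle can be made to contribute $\Ord(g)$.
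\end{proof}

For a finite group $F$, an $\F_p[F]$-module $M$ and $g\in F$, put $R_M(g)=\dim\Tr_gM$. This is a $\Q$-class function of $g$, and it is additive in direct sums.

\begin{lem}\label{lem:rank}
Let $(e_i)$ be a finite family of integer-valued $\Q$-class functions on $F$. There are an integer $\lambda\ge1$, a strictly decreasing integer-valued function $\beta$ on the set of element orders of $F$, and $\F_p[F]$-modules $M_i$, such that
\[
R_{M_i}(g)=\beta(\Ord(g))-\lambda e_i(g)\qquad\text{for all $i$ and all $g\in F$.}
\]
\end{lem}

\begin{proof}
For a cyclic subgroup $U$, view $V=\F_p[F/U]$ as a submodule of $\F_p[F]$. The image of $\Tr_g$ on $\F_p[F]$ is the whole fixed space of $g$. Therefore
\[
R_{\F_p[F]}(g)-R_{\F_p[F]/V}(g)=\dim V^g=|\langle g\rangle\backslash F/U|=\bigl\langle\Ind_{\langle g\rangle}^F1,\Ind_U^F1\bigr\rangle .
\]
As $U$ runs over the cyclic subgroups up to conjugacy, the complex characters $\Ind_U^F1$ are linearly independent, because their table of values is triangular. Their Gram matrix is thus invertible, so the functions $R_M$ span all rational-valued $\Q$-class functions over $\Q$. Hence $\lambda e_i=R_{M_i^+}-R_{M_i^-}$ for some $\lambda\ge1$ and some modules $M_i^\pm$.

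Induce $\bigoplus_iM_i^+$ from $F$ to $\mathfrak S(F)$ and restrict back to $F$. The resulting module $W$ has each $M_i^+$ as a direct summand, say $W=M_i^+\oplus W_i$. Elements of $F$ of the same order are conjugate in $\mathfrak S(F)$, so $R_W(g)=\beta(\Ord(g))$ for some function $\beta$. Since $R_{\F_p[F]}(g)=|F|/\Ord(g)$, adding enough copies of $\F_p[F]$ to $W$ makes $\beta$ strictly decreasing. Take $M_i=W_i\oplus M_i^-$.
\end{proof}

Fibre products multiply the functions $Q_j$. The next lemma provides a way of adding them.

\begin{lem}\label{lem:sum}
Let $F$ be a finite group, $J>v_p(|F|)$ and $X=\Z/p^J\Z$. Let $M_1,\dots,M_s$ be $\F_p[F\times X]$-modules with $s\ge2$, and let $\varepsilon_J\in p^\Z$. There is a cover of $F$, whose kernel is a $p$-group, such that $Q_j=1$ for $j>J$ and
\[
Q_j(g)=c_j\Bigl(1+\varepsilon_j\sum_{i=1}^s\ \sum_{\substack{x\in X\\ \Ord(x)=p^j}}p^{-R_{M_i}(g,x)}\Bigr)\qquad\bigl(v_p(|F|)<j\le J\bigr).
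\]
Here $c_j,\varepsilon_j\in p^\Z$ do not depend on $g$, and $\varepsilon_J$ is the given number.
\end{lem}

\begin{proof}
Let $B=X^s$ and $v_p(|F|)<j\le J$. We say that $x\in B$ has \emph{type $0$} at level $j$ if all its coordinates have order less than $p^j$. It has \emph{type $i$} if $x_i$ has order $p^j$ and the other coordinates have smaller order. We combine three covers, each of which has $Q_{j'}=1$ for $j'>J$.

(a) Take the fibre product of the covers $B(Z,2)$, where $Z$ runs over the subgroups of order $p$ not contained in a coordinate axis. Its kernel has exponent $p$, so $Q_j(x)=1$ for $x$ of type $0$. If $x$ has type $i\ge1$, then $\langle x\rangle$ contains no such $Z$, and so acts freely on each $B/Z$. By Lemma~\ref{lem:raise} and (O4), each factor contributes $p^{-|B|/p^{j+1}}$. Thus $Q_j(x)=\tau_j$, where $\tau_j<1$ is a power of $p$ independent of $x$ and $i$. If $x$ has none of these types, then either $\Ord(x)>p^j$, or $\Ord(x)=p^j$ and $\langle x\rangle$ contains some $Z$. In both cases $Q_j(x)=0$.

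(b) Let $\zeta$ be a primitive $p$-th root of unity, and let $x\in X$ act by $\zeta^x$ on $W=\Z[\zeta]/(p^J(1-\zeta))$. Then $|p^JW|=p$ and $p^{J+1}W=0$. Consider $W\rtimes X$. For a generator $x$ we have $\Tr_xW=0$, so $Q_J(x)=1$. Any other $x$ acts trivially, so $Q_j(x)=|p^jW|^{-1}$ if $v(x)\le j$. In particular $Q_J(x)=1/p$.

Form the fibre product over $B$ of $n\ge1$ copies of (a) and of $n'\ge0$ copies of the pull-back of (b) along each coordinate. Its function $Q_j$ takes one value in $p^\Z$ on type $0$, one value in $p^\Z$ on the types $1,\dots,s$, and vanishes elsewhere. At level $J$ the ratio of the second value to the first is $\tau_J^np^{n'}$. We choose $n,n'$ so that this ratio is $p^{J-1}\varepsilon_J$, and we pull the cover back to $F\times B$.

(c) Pull back $M_i\rtimes(F\times X)$ along $(g,x)\mapsto(g,x_i)$. Let $x$ have one of the types $0,\dots,s$. Since $v(g)<j$, rule (O4) gives $Q_j(g,x)=p^{-R_{M_i}(g,x_i)}$ if $x$ has type $i$, and $Q_j(g,x)=1$ otherwise.

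Take the fibre product of all these covers of $F\times B$, and compose it with $F\times B\to F$. There are $p^{(j-1)s}$ elements of type $0$, and $p^{(j-1)(s-1)}$ elements of type $i$ with a given $x_i$. The formula now follows from (O1) and (O3).
\end{proof}

\subsection{Replacing the order by a height}

Let $\Sigma$ be a finite set of primes and $p\in\Sigma$. Put $j_0=v_p(|G|)+1$, and let $E$ be the largest divisor of $|G|$ composed of primes of $\Sigma\setminus\{p\}$. A cover of $G$ is \emph{$p$-admissible} if, for every $g$, the order of each lift of $g$ divides ${\rm lcm}(E,\Ord(g))$ times a power of $p$. This property is stable under fibre products, and it implies
\begin{equation}\label{eq:PQ}
P_n(g)=Q_{v_p(n)}(g)\qquad\text{whenever }{\rm lcm}(E,\Ord(g))\mid n.
\end{equation}
For $D$ prime to $p$, let $\mathcal U(D)$ be the group of quotients of two positive integers congruent to $1$ modulo $D$. With $\Lambda=\Z[1/p]$, it contains all positive elements of $1+D\Lambda$.

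\begin{lem}\label{lem:correct}
For every $J\ge j_0$ there is an integer $D_J$ prime to $p$ with the following property. For every $D$ prime to $p$ and every $\Q$-class function $w\colon G\to\mathcal U(DD_J)$, there is a $p$-admissible cover of $G$ such that
\begin{enumerate}
\item $Q_j=1$ for $j>J$;
\item $Q_J(g)/w(g)$ is positive and depends only on $o(g)$;
\item for $j_0\le j<J$, the function $Q_j$ is a positive constant times a function with values in $\mathcal U(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=\Z/E\Z$ and $X=\Z/p^J\Z$. Let $\mathcal F$ be the module of $\Lambda$-valued $\Q$-class functions on $G$. For an $\F_p[G\times Y\times X]$-module $M$, define $A_{M,j}\in\mathcal F$ by
\[
A_{M,j}(g)=\sum_{y\in Y}\ \sum_{\substack{x\in X\\ \Ord(x)=p^j}}p^{-R_M(g,y,x)},\qquad A_M=A_{M,J}.
\]
It suffices to find finitely many non-negative $n_M\in\Lambda$, not all zero, such that
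\begin{equation}\label{eq:goal}
1+D\sum_Mn_MA_M=c\,w,
\end{equation}
where $c(g)>0$ depends only on $o(g)$. Indeed, choose $\varepsilon_J\in p^\Z$ so small that the $n_M/\varepsilon_J$ are integers with sum at least $2$. Apply Lemma~\ref{lem:sum} to $F=G\times Y$, listing each $M$ exactly $EDn_M/\varepsilon_J$ times, and compose with $F\to G$. The resulting cover is $p$-admissible and satisfies (1). For $j_0\le j\le J$ it has
\[
Q_j=c_j\Bigl(1+D\frac{\varepsilon_j}{\varepsilon_J}\sum_Mn_MA_{M,j}\Bigr),
\]
which gives (2) and (3).

\smallskip
\emph{Positivity.} Let the $e_i$ be the indicator functions of the $\Q$-classes of $G$, viewed as functions on $G\times Y\times X$. Let $\lambda$, $\beta$, $M_i$ be given by Lemma~\ref{lem:rank}. For $\kappa\ge1$ put
\[
A_i^{(\kappa)}=A_{M_i^{\oplus\kappa}},\qquad c^{(\kappa)}(g)=p^{\kappa(\lambda-\beta(p^JEo(g)))}.
\]
Then
\[
\frac{A_i^{(\kappa)}(g)}{c^{(\kappa)}(g)}=p^{\kappa\lambda(e_i(g)-1)}\sum_{y\in Y}\ \sum_{\Ord(x)=p^J}p^{-\kappa\left(\beta(\Ord(g,y,x))-\beta(p^JEo(g))\right)}.
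\]
The order of $(g,y,x)$ divides $p^JEo(g)$, with equality when $y$ generates $Y$. As $\beta$ is strictly decreasing, the right side tends to $n(g)e_i(g)$ when $\kappa\to\infty$, for some positive integer $n(g)$. The limit is a diagonal matrix with positive diagonal entries. Hence, for all large $\kappa$, the $A_i^{(\kappa)}$ form a basis of $\mathcal F\otimes\R$. Fix one such basis $(A_i')$, and let $D_J$ be the index of $\sum_i\Lambda A_i'$ in $\mathcal F$. This index is finite, prime to $p$, and independent of $D$ and $w$.

Now let $D$ and $w$ be given. The same limit shows that, for large $\kappa$, the function $c^{(\kappa)}w$ lies in the open cone $\mathcal C=\sum_i\R_{>0}A_i^{(\kappa)}$. Fix such a $\kappa$ divisible by $\varphi(DD_J)$, so that $c^{(\kappa)}\in1+DD_J\mathcal F$.

\smallskip
\emph{Integrality.} There are arbitrarily large integers $T\equiv1\pmod{DD_J}$ for which $Tw$ is integer-valued. For such $T$ we have $Tw\equiv1\pmod{DD_J}$, and so
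\[
z=\frac{Tc^{(\kappa)}w-1}{D}\in D_J\mathcal F\subset\sum_i\Lambda A_i'.
\]
As $\mathcal C$ is an open cone, $z\in\mathcal C$ for large $T$. Write $z=\sum_in_i'A_i'$ with $n_i'\in\Lambda$, and let $D'$ be the index of $\sum_i\Lambda A_i^{(\kappa)}$ in $\mathcal F$. Since $D'\Lambda$ is dense in $\R$, we can choose positive $n_i''\in n_i'+D'\Lambda$ so small that $z'=z-\sum_in_i''A_i'$ still lies in $\mathcal C$. We also have $z'\in D'\mathcal F\subset\sum_i\Lambda A_i^{(\kappa)}$. The coordinates of $z'$ in the basis $(A_i^{(\kappa)})$ are therefore positive elements of $\Lambda$. This proves \eqref{eq:goal} with $c=Tc^{(\kappa)}$.
\end{proof}

We write $\langle g\rangle_p$ for the Sylow $p$-subgroup of $\langle g\rangle$.

\begin{prop}\label{prop:virtual}
For each $p\in\Sigma$, let $m_p$ be a height on the non-trivial cyclic $p$-subgroups of $G$, with integer values greater than $v_p(|G|)$. There are a cover of $G$ and functions $\chi_n$ such that
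\[
P_n(g)=\chi_n(o(g))\prod_{p\in\Sigma}\mathds 1\bigl[m_p(\langle g\rangle_p)\le v_p(n)\bigr]
\]
for all $n\ge1$ and all $g$ of order divisible by every prime of $\Sigma$.
\end{prop}

\begin{proof}
Fix $p\in\Sigma$. By descending induction on $J\ge j_0-1$, we construct $p$-admissible covers such that:
\begin{enumerate}
\item[(a)] if $p\mid\Ord(g)$, then $Q_j(g)\ne0$ exactly when $j\ge m_p(\langle g\rangle_p)$;
\item[(b)] for $j>J$, the non-zero values $Q_j(g)$ depend only on $j$ and $o(g)$;
\item[(c)] for $j_0\le j\le J$, any quotient of two non-zero values of $Q_j$ lies in $\mathcal U(D_{j_0}\cdots D_J)$.
\end{enumerate}

Start with the fibre product of the covers $G(U,m_p(U))$ over all non-trivial cyclic $p$-subgroups $U$. Since $m_p$ is an integer-valued height, $m_p(U)-v_p(|U|)$ is non-decreasing in $U$, and Lemma~\ref{lem:raise} gives (a). Choose $J\ge j_0$ with $Q_j=1$ for all $j>J$, so that (b) holds. By (O4), the non-zero values of all the $Q_j$ are powers of $p$. The fibre product of $\varphi(D_{j_0}\cdots D_J)$ copies of this cover thus satisfies (c) as well.

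To pass from $J\ge j_0$ to $J-1$, fix a non-zero value $c$ of $Q_J$. Put $w=c/Q_J$ where $Q_J\neq0$, and $w=1$ elsewhere. Take the fibre product with the cover that Lemma~\ref{lem:correct} attaches to $w$ and $D=D_{j_0}\cdots D_{J-1}$. Then (b) and (c) hold for $J-1$. Property (a) persists, because the new factor has $Q_j>0$ for $j\ge j_0$, and $m_p\ge j_0$.

At $J=j_0-1$ we have a $p$-admissible cover with $Q_j(g)=\chi_{p,j}(o(g))\,\mathds 1[m_p(\langle g\rangle_p)\le j]$, for all $j$ and all $g$ of order divisible by $p$. Take the fibre product of these covers over $p\in\Sigma$, and let $g$ be as in the statement. If $o(g)\nmid n$, or if $v_p(n)<m_p(\langle g\rangle_p)$ for some $p\in\Sigma$, then $P_n(g)=0$. Otherwise $n$ is divisible by $o(g)$ and by the $\Sigma$-part of $|G|$, so \eqref{eq:PQ} applies to every factor. The result follows with $\chi_n(d)=\mathds 1[d\mid n]\prod_p\chi_{p,v_p(n)}(d)$.
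\end{proof}

\subsection{A height with prescribed distribution on the fibres}

The next proof uses Burnside's theorem that a finite $\Gamma$-set is determined by the numbers of fixed points of the subgroups of $\Gamma$. It also uses Dress's congruences between these numbers (see \cite[Chapter 1]{tD}), for which we include the argument.

\begin{prop}\label{prop:law}
Let $\Ht$ be a height on the cyclic subgroups of $G$, and let $p$ divide $|G|$. There are a cover $G_p\to G$ whose kernel is a $p$-group, and an integer-valued height $m_p$ on the non-trivial cyclic $p$-subgroups of $G_p$, with the following property. If $p\mid\Ord(g)$ and $h$ is a uniformly random lift of $g$, then the law of $m_p(\langle h\rangle_p)$ depends only on $\Ht\langle g\rangle$.
\end{prop}

\begin{proof}
\emph{The laws.} After an increasing change of values, $\Ht$ takes values in the non-negative integers. Extend it to a height on all subgroups, by giving a non-cyclic subgroup $S$ the value $|S|$ plus the largest height of a cyclic subgroup. Put $j_0=v_p(|G|)+1$ and $J=j_0\Ht(G)$. Choose an integer $c\ge0$ so large that $\varepsilon=|G|p^{-c}$ satisfies $J\varepsilon<1$. For $0\le n\le\Ht(G)$, let $\nu_n$ be the probability measure on $\Z$ given by
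\[
\nu_n(i)=\varepsilon\quad(j_0n\le i<J),\qquad \nu_n(J)=1-(J-j_0n)\varepsilon .
\]
For $j\in\Z$ and a subgroup $S$ of $G$, put $\delta_j(S)=\nu_{\Ht(S)}(j+v_p(|S|))$. Then
\begin{equation}\label{eq:delta}
\sum_j\delta_j(S)=1,\qquad \delta_j(S)\in\mathds 1\bigl[j+v_p(|S|)=J\bigr]+\varepsilon\Z .
\end{equation}
If $S\subsetneq T$, then $\Ht(S)\le\Ht(T)-1$ and $0\le v_p(|T|)-v_p(|S|)<j_0$. Hence
\begin{equation}\label{eq:mono}
\delta_j(T)>0\ \Longrightarrow\ \delta_j(S)>0\qquad(S\subset T).
\end{equation}

\smallskip
\emph{The labelling.} Let $V=\F_p[G]^{\kappa}$, with $\kappa$ large in terms of the data above. Let $Z\subset G$ be a subgroup of order $p$, with normalizer $\Gamma$, and let $\Theta={\rm Hom}(Z,V)$. As a $\Gamma$-module, $\Theta$ is a twist of $V$ by a character, so it is free. Thus $|\Theta^S|=p^{\kappa[G:S]}$ for every subgroup $S\subset\Gamma$. We claim that there is a $\Gamma$-invariant function $\xi_Z\colon\Theta\to\Z$ such that
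\begin{equation}\label{eq:label}
|\{\theta\in\Theta^S\colon\xi_Z(\theta)=j\}|=\delta_j(S)|\Theta^S|\qquad(j\in\Z,\ S\subset\Gamma).
\end{equation}
It suffices to construct, for each $j$, a $\Gamma$-set in which every subgroup $S$ has exactly $f(S)=\delta_j(S)|\Theta^S|$ fixed points. Only the finitely many $j$ with $-j_0<j\le J$ matter. By \eqref{eq:delta} and Burnside's theorem, the disjoint union of these sets is isomorphic to $\Theta$, and this defines $\xi_Z$.

Fix $j$, and treat the conjugacy classes of subgroups $S\subset\Gamma$ by decreasing order. Suppose that $\Omega$ is a union of orbits $\Gamma/T$ with $T$ already treated, and that $|\Omega^T|=f(T)$ for all treated $T$. Adding an orbit $\Gamma/S$ preserves these equalities and increases $|\Omega^S|$ by $[N_\Gamma(S):S]$. We must therefore show that $f(S)-|\Omega^S|$ is a non-negative multiple of $[N_\Gamma(S):S]$.

The stabilizer of a point of $\Omega^S$ strictly contains $S$, so $|\Omega^S|\le\sum_{T\supsetneq S}f(T)$. If $\delta_j(S)=0$, this sum vanishes by \eqref{eq:mono}. Otherwise it is $O(p^{\kappa[G:S]/2})$, and so it is less than $f(S)$ for large $\kappa$.

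For the divisibility, let $q$ be a prime and let $R/S$ be a Sylow $q$-subgroup of $N_\Gamma(S)/S$. Counting the orbits of $R/S$ on $\Omega^S$ gives
\[
|\Omega^S|+\sum_{1\ne x\in R/S}f(\langle S,x\rangle)\equiv0\pmod{|R/S|}.
\]
It remains to see that $|R/S|$ divides $\sum_{x\in R/S}f(\langle S,x\rangle)$. If $q=p$, this holds because $p^{\kappa-c}$ divides every value of $f$. If $q\neq p$, then $v_p(|\langle S,x\rangle|)=v_p(|S|)$ for all $x$. By \eqref{eq:delta}, the sum is then congruent modulo $|G|$ either to $0$ or to $\sum_{x\in R/S}|\Theta^{\langle S,x\rangle}|$. The latter is $|R/S|$ times the number of orbits of $R/S$ on $\Theta^S$. This proves the claim. We choose $\xi_Z$ for one $Z$ in each conjugacy class and transport it by conjugation to the others.

\smallskip
\emph{The height.} Put $G_p=V\rtimes G$. Let $\tilde U$ be a cyclic $p$-subgroup of $G_p$ with non-trivial image $U$ in $G$. Let $Z\subset U$ have order $p$, and let $\tilde Z$ be its preimage in $\tilde U$. The $p$-th power map is a homomorphism $\tilde Z\to V$ that kills $\tilde Z\cap V$, so it induces some $\theta\in{\rm Hom}(Z,V)$. Set
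\[
m_p(\tilde U)=v_p(|U|)+\xi_Z(\theta).
\]
On the subgroups of order $p$ of $V$, let $m_p$ be an integer constant smaller than all these values. The function $m_p$ is invariant under conjugation. A subgroup of $\tilde U$ with non-trivial image contains $\tilde Z$, so it gives the same pair $(Z,\theta)$, and its image is smaller if it is proper. Hence $m_p$ is a height.

Finally, let $g$ have order $n$ divisible by $p$, and let $h=yg$ with $y$ uniform in $V$. The element $h^{n/p}\in\langle h\rangle_p$ lifts the generator $g^{n/p}$ of $Z$. The homomorphism attached to $\langle h\rangle_p$ is thus given by $\theta(g^{n/p})=h^n=\Tr_gy$. As $V$ is free, $\Tr_gy$ is uniform in $V^g$. As $g$ centralizes $Z$, it follows that $\theta$ is uniform in $\Theta^{\langle g\rangle}$. By \eqref{eq:label}, the law of $m_p(\langle h\rangle_p)=v(g)+\xi_Z(\theta)$ is $\nu_{\Ht\langle g\rangle}$.
\end{proof}

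\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $G'$ be the fibre product of the covers $G_p$ of Proposition~\ref{prop:law}, for $p\in\Sigma$. The kernel of $G'\to G_p$ has order prime to $p$, so $m_p$ pulls back to a height on the non-trivial cyclic $p$-subgroups of $G'$. After adding a constant, its values exceed $v_p(|G'|)$. Let $H\to G'$ be the cover given by Proposition~\ref{prop:virtual}, applied to $G'$.

Let $g\in G$ have order divisible by every prime of $\Sigma$, and let $g'$ be a uniformly random lift of $g$ in $G'$. Then $o(g')=o(g)$, and the components of $g'$ in the groups $G_p$ are independent. By (O3), the cover $H\to G$ satisfies
\[
P_n(g)=\chi_n(o(g))\prod_{p\in\Sigma}\mathbb P\bigl(m_p(\langle g'\rangle_p)\le v_p(n)\bigr).
\]
This depends only on $n$, $o(g)$ and $\Ht\langle g\rangle$. M\"obius inversion in $n$ completes the proof.
\end{proof}

\section{Necessity of compatibility and characterization of extreme biases}\label{sec:conv}

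\subsection{Proofs of Theorems \ref{thm:conv} and \ref{thm:class}}

Let $L/K$ be any Galois extension with group $G$. We use the notation of \S\ref{sec:ind}, with $k=\Q$ and with $\tilde L$ the Galois closure of $L$.

\begin{lem}\label{lem:nec}
If $u_1=0$, then $a$ and $b$ are compatible.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:orders}, $P_n(a)=P_n(b)$ for all $n$. Given a lift of $a$, the product of its $p$-components over the primes $p\mid\Ord(a)$ is again a lift of $a$. If $n$ is its order, then $P_n(b)>0$, so $b^n=1$. Thus every prime divisor of $\Ord(b)$ divides $\Ord(a)$, and (C1) follows by symmetry.

Suppose that $b$ is conjugate to $a^i$ with $\gcd(i,\Ord(a))>1$. Let $h$ be a lift of $a$ of minimal order. Then $n=\Ord(h^i)<\Ord(h)$, so $P_n(b)>0=P_n(a)$, a contradiction. By symmetry, (C2) holds.
\end{proof}

The following lemma uses classical arguments, the last of which is Ingham's.

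\begin{lem}\label{lem:osc}
Let $u\ne0$ be a real class function on $G^+$ with $\langle u,1\rangle=0$. Then $\Pi(x;\tilde L/\Q;u)\log x/\sqrt x$ has no finite limit. Under {\rm(GRH+LI)} it is unbounded above and below.
\end{lem}

\begin{proof}
Put $\psi(x)=\sum_{p^m\le x}u(\varphi_p^m)\log p$ and $\Phi(s)=s\int_1^\infty\psi(x)x^{-s-1}\,dx$. By Artin's induction theorem, $\Phi$ is a linear combination of logarithmic derivatives of Hecke $L$-functions that are factors of $\zeta_{\tilde L}$. Let $\mathcal Z$ be the set of its poles in $0<{\rm Re}\,s<1$, and let $c_\rho$ be their residues. These poles are simple, and $\mathcal Z$ is stable under $\rho\mapsto1-\bar\rho$. For $x>1$ not a prime power, the explicit formula reads
\[
\psi(x)=\lim_{T\to\infty}\sum_{\rho\in\mathcal Z,\ |{\rm Im}\,\rho|\le T}c_\rho\frac{x^\rho}{\rho}+\mathcal E(x),
\]
where $\mathcal E$ is continuous on $(1,\infty)$ and is $O(\log x)$ at infinity. By Chebotarev's theorem $\psi$ has a jump, so the series cannot converge locally uniformly. Hence
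\begin{equation}\label{eq:div}
\sum_{\rho\in\mathcal Z}|c_\rho/\rho|=\infty.
\end{equation}

If the quotient in the statement tends to $c$, partial summation gives $\psi(x)=(c+o(1))\sqrt x$. Then $\Phi(s)/s-c/(s-\frac12)$ is holomorphic for ${\rm Re}\,s>\frac12$, and it is $o(1/({\rm Re}\,s-\frac12))$ as ${\rm Re}\,s\to\frac12$. This forces $\mathcal Z\subset\{\frac12\}$, which contradicts \eqref{eq:div}.

Assume (GRH+LI). The integrated explicit formula gives $\int_2^x\psi(y)\,dy/y\ll\sqrt x$, so $\Pi(x;\tilde L/\Q;u)=\psi(x)/\log x+O(\sqrt x/\log^2x)$. Ingham's theorem \cite[Theorem 1]{Ing} gives, for all $T>0$ and all real $y$,
\[
\liminf_{x\to\infty}\frac{\psi(x)}{\sqrt x}\le\sum_{|{\rm Im}\,\rho|<T}\Bigl(1-\frac{|{\rm Im}\,\rho|}T\Bigr)\frac{c_\rho}{\rho}e^{iy\,{\rm Im}\,\rho}\le\limsup_{x\to\infty}\frac{\psi(x)}{\sqrt x}.
\]
Since $c_{\bar\rho}=\overline{c_\rho}$, Kronecker's theorem and \eqref{eq:div} show that the middle term takes arbitrarily large values of both signs.
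\end{proof}

We recover the oscillating case of Hayani's criterion \cite[Theorem 1.2]{Hay2}, in the form that we need.

\begin{prop}\label{prop:sign}
Assume {\rm(GRH+LI)}. If $\iota<\infty$ and $2\iota\le\gamma$, then $\Delta$ changes sign infinitely often.
\end{prop}

\begin{proof}
Consider \eqref{eq:mob}. For square-free $\ell<2\iota$ we have $\langle u_\ell,1\rangle=0$. The terms with $\iota<\ell<2\iota$ are therefore $O(x^{1/(2\ell)}\log x)$, by the conditional Chebotarev theorem \cite[Theorem 1.1]{LO}. The terms with $\ell\ge2\iota$ contribute $O(x^{1/(2\iota)}/\log x)$. Hence
\[
\Delta(x)=\frac{\mu(\iota)}\iota\Pi(x^{1/\iota};\tilde L/\Q;u_\iota)+O\Bigl(\frac{x^{1/(2\iota)}}{\log x}\Bigr),
\]
and Lemma~\ref{lem:osc} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Lemma~\ref{lem:nec}, $u_1\ne0$. By \eqref{eq:mob} and Chebotarev's theorem,
\[
\Delta(x)=\Pi(x;\tilde L/\Q;u_1)-\bigl(r_2(a)-r_2(b)+o(1)\bigr)\frac{\sqrt x}{\log x}.
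\]
Lemma~\ref{lem:osc} gives the unconditional assertion. Since $\iota=1$ and $\gamma\ge2$, Proposition~\ref{prop:sign} gives the conditional one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume (i). The extensions of Theorem~\ref{thm:main} with $k=\Q$ have $\iota=\gamma<\infty$, so (ii) follows from parts (2) and (3) of Proposition~\ref{prop:gen}. Clearly (ii) implies (iii).

If $|\Delta(x)|\to\infty$, then $\iota<\infty$ by Proposition~\ref{prop:gen}(1). If moreover $|\Delta|\gg\Var$, then parts (2) and (3) force $\iota=\gamma$. If instead (GRH+LI) holds, note that $\Delta$ has bounded jumps and hence eventually has constant sign. Proposition~\ref{prop:sign} then gives $\gamma<2\iota$. In both cases $\gamma<\infty$, and $\iota\ge2$ because $\gamma\ge2$. Lemma~\ref{lem:nec} now gives (i).
\end{proof}

\subsection{Nilpotent groups}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
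Write $G$ as the product of its Sylow subgroups $S_p$, and let $g_p$ be the component of $g$ in $S_p$. For square-free $\ell$ we have $r_\ell(g)=\prod_{p\mid\ell}r_p(g_p)$. Thus $\gamma(a,b)<\infty$ if and only if $r_p(a_p)\ne r_p(b_p)$ for some $p$.

If $S_p$ has exponent $p$, then $r_p(g_p)$ depends only on whether $g_p=1$. In view of (C1), no pair satisfies (i) in case (1). In case (2), elements of $P$ of different orders generate nested subgroups, so compatible elements of $G$ have the same order. On $P$ the function $r_p$ depends only on the order, so again no pair satisfies (i).

Outside these cases, choose $p$ such that $S_p$ has exponent at least $p^2$. Suppose first that $|S_q|\ge q^2$ for some $q\ne p$. Let $b_p$ have maximal order in $S_p$, and put $a_p=b_p^p$. Let $b_q\in S_q$ be central of order $q$, and take $a_q\in S_q\setminus\langle b_q\rangle$. Then $a=a_pa_q$ and $b=b_pb_q$ are compatible, and $r_p(a_p)>0=r_p(b_p)$.

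Otherwise $G\simeq S_p\times\Z/m\Z$ with $m$ square-free, and $S_p$ is neither cyclic nor $Q_8$. If $S_p$ is a generalized quaternion group, take $a$ and $b$ of order $4$, respectively inside and outside the cyclic subgroup of index $2$. If it is not, then $S_p$ has more than one subgroup of order $p$. One of them is central, so they are not all conjugate. Let $a\in S_p$ be a $p$-th power of order $p$. Let $b$ generate a maximal cyclic subgroup of $S_p$ whose subgroup of order $p$ is not conjugate to $\langle a\rangle$. In either situation $a$ and $b$ are compatible, and $r_p(a)>0=r_p(b)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{tD} T. tom Dieck, \emph{Transformation groups and representation theory}, Lecture Notes in Math. 766, Springer, 1979.

\bibitem{FJ} D. Fiorilli and F. Jouve, \emph{Unconditional Chebyshev biases in number fields}, J. \'Ec. polytech. Math. \textbf{9} (2022), 671--679.

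\bibitem{Hay} M. Hayani, \emph{On the influence of the Galois group structure on the Chebyshev bias in number fields}, arXiv:2404.06804 (2024). We follow the numbering of the April 2024 version.

\bibitem{Hay2} M. Hayani, \emph{On the role of higher roots in prime ideal races}, arXiv:2607.23150 (2026).

\bibitem{Ing} A. E. Ingham, \emph{On two conjectures in the theory of numbers}, Amer. J. Math. \textbf{64} (1942), 313--319.

\bibitem{Ked} K. S. Kedlaya, \emph{A construction of polynomials with squarefree discriminants}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3025--3033.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic number fields (Durham, 1975), Academic Press, 1977, 409--464.

\bibitem{Ng} N. Ng, \emph{Limiting distributions and zeros of Artin $L$-functions}, Ph.D. thesis, University of British Columbia, 2000.

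\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\end{thebibliography}

\end{document}
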